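\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PA}{\ensuremath{\mathbb{P}\mathrm{A}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title[Regular and non-degenerate projectively Anosov flows]
{A short proof of the classification of regular and non-degenerate
projectively Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D30 (Primary); 57R30 (Secondary)}

\begin{document}

\begin{abstract}
Asaoka proved that a $C^2$-regular projectively Anosov flow on a closed
three-manifold, all of whose closed orbits are hyperbolic, is Anosov or a
finite union of $\TT^2\times I$-models. We give a simpler proof, in which
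one elementary estimate on the gaps along a semi-proper leaf replaces the
structure theory of codimension-one foliations.
\end{abstract}

\maketitle

\section{Introduction}

Projectively Anosov flows arose in the work of Mitsumatsu \cite{Mi} and of
Eliashberg and Thurston \cite{ET}, as the flows tangent to a transverse pair
of contact structures of opposite signs. We recall the dynamical definition.

Let $M$ be a closed connected Riemannian three-manifold and
$\Phi=\{\Phi^t\}$ a flow on $M$ without fixed points. Flows are of class
$C^2$ throughout, as they must be for the theorem of \cite{AR} that is used
both in \cite{As1} and here. Write $T\Phi$ for the line field of the orbits
and $N\Phi^t$ for the action of $D\Phi^t$ on $TM/T\Phi$. The flow is
\emph{projectively Anosov} (\PA) if it preserves two continuous plane fields
$E^s,E^u$ with $E^s\cap E^u=T\Phi$ such that the additive cocycles
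\[
\ell^\sigma(x,t)=\log\|N\Phi^t|_{(E^\sigma/T\Phi)(x)}\|\qquad(\sigma=s,u)
\]
satisfy, for some constants $c,C>0$,
\begin{equation}\label{eq:dom}
\ell^u(x,t)-\ell^s(x,t)\geq ct-C\qquad(x\in M,\ t\geq0).
\end{equation}
It is \emph{Anosov} if $\ell^u$ and $-\ell^s$ each have a lower bound of this
form; this agrees with the usual definition by \cite[Proposition 1.1]{Do}.
A \PA\ flow is \emph{$C^2$-regular} if $E^s$ and $E^u$ are tangent to $C^2$
foliations $\cF^s$ and $\cF^u$. It is \emph{non-degenerate} if every closed
orbit is hyperbolic.

Ghys \cite{Gh} classified the regular Anosov flows. Regular \PA\ flows that
are not Anosov are built from the \emph{$\TT^2\times I$-models} of Noda
\cite{No1}. A model is a flow on $\TT^2\times[0,1]$ which crosses each
interior level torus transversely and is equivalent to a linear flow on each
boundary torus. A flow is \emph{represented as a finite union} of models if
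it falls into finitely many models when $M$ is cut along invariant tori.
Noda's exact definition of a model enters below only through his theorem.

\begin{thm}[Noda \cite{No1}]\label{thm:Noda}
If a $C^2$-regular \PA\ flow on a $\TT^2$-bundle over $S^1$ has an invariant
torus, then it is represented as a finite union of $\TT^2\times I$-models.
\end{thm}

Torus bundles and Seifert manifolds were treated further by Noda and Tsuboi
\cite{No2,NT,Ts}. Our purpose is to give a simpler proof of the following
result, which puts no condition on the manifold.

\begin{thm}[Asaoka \cite{As1}]\label{thm:main}
Let $\Phi$ be a $C^2$-regular and non-degenerate \PA\ flow on a closed
connected three-manifold. Then $\Phi$ is Anosov, or it is represented as a
finite union of $\TT^2\times I$-models.
\end{thm}

The proof in \cite{As1} starts from a general theorem of Arroyo and Rodriguez
Hertz on dominated splittings (Theorem \ref{thm:AR}) and ends with Theorem
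\ref{thm:Noda}. Its central step, credited there to Inaba, concerns
semi-proper annular leaves. It uses the level theory of Cantwell and Conlon
\cite{CC1}, their stability theorem for noncompact leaves \cite{CC2}, and
Duminy's theorem on the ends of exceptional leaves \cite{CC3}. The proof also
uses the density of closed orbits in the hyperbolic part of the non-wandering
set, the Birkhoff--Smale theorem, and a flow version of a result of Newhouse
and Palis \cite{NP}. Asaoka later removed the non-degeneracy assumption
\cite{As2}, by a longer argument that again depends on the level and stability
theories.

We keep Theorems \ref{thm:Noda} and \ref{thm:AR}, and need none of the other
results just listed. There are two reasons. First, only the \emph{linear}
holonomy of a semi-proper leaf matters, and it is controlled by the mean value
theorem and the summability of the gaps along the leaf. The same estimate
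also produces the closed orbit for which \cite{NP} was needed. Second, sinks
and sources can be excluded by looking at a single one, chosen to have the
weakest extreme multiplier.

The plan of playing Theorem \ref{thm:AR} against semi-proper annular leaves
is Asaoka's. So are the comparison of multipliers through holonomy and the
final reduction to a torus bundle. Bounding distortion by a sum of gap lengths
is the classical method of Denjoy, Schwartz and Sacksteder \cite{Sa}, and it
also underlies Duminy's theorem. Finding a closed orbit from the recurrence of
large gaps is the idea of \cite{NP}.

Subsection \ref{sec:gaps} contains the estimate on gaps. In Subsection
\ref{sec:leaves} we exclude sinks and sources and locate the frontiers of the
basins of invariant tori. Subsection \ref{sec:end} completes the proof.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Linear holonomy of semi-proper leaves}\label{sec:gaps}

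Let $\cF$ be a transversely oriented $C^2$ foliation of codimension one on
$M$. Leaves always carry their own topology and path metric. A leaf $L$ is
\emph{semi-proper} if some arc transverse to $\cF$ meets $L$ exactly in one
of its endpoints. Fix a continuous norm on $TM/T\cF$. For a path $\beta$ in
$L$, let $\chi(\beta)$ be the logarithm of the norm of the linear holonomy
along $\beta$. On loops, $\chi$ defines a homomorphism $\pi_1(L)\to\RR$.

\begin{prp}\label{prop:gaps}
Let $L$ be a semi-proper leaf of $\cF$.
\begin{enumerate}
\item If $L$ is homeomorphic to $S^1\times\RR$, then $\chi$ vanishes on
$\pi_1(L)$.
\item If a path $\beta:[0,\infty)\to L$ has bounded speed and eventually
leaves every compact subset of $L$, then
$\limsup_{t\to\infty}\chi(\beta|_{[0,t]})/t\leq0$.
\end{enumerate}
\end{prp}

\begin{proof}
Orient the transversals so that the arc in the definition leaves $L$ upwards.
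Choose finitely many foliated charts $\varphi_i$ onto $\RR^2\times\RR$,
respecting this orientation, such that the interiors of the cubes
$Q_i=\varphi_i^{-1}([-1,1]^3)$ cover $M$. Put
\[
Y_i=\{y\in\RR\mid\varphi_i^{-1}(\RR^2\times\{y\})\subset L\}.
\]
A \emph{plaque} is a square $P=\varphi_i^{-1}([-1,1]^2\times\{y\})$ with
$y\in Y_i\cap[-1,1]$, labelled by its chart $i$. Its \emph{gap} is the
interval $(y,y+w(P))$, where
\[
w(P)=\inf\{y'-y\mid y'\in Y_i,\ y'>y\}.
\]
Transporting the given arc by holonomy shows that $w(P)\in(0,\infty]$. The
gaps in one chart are disjoint, and all but at most one of them lie in
$[-1,1]$. Hence, apart from finitely many plaques,
\begin{equation}\label{eq:sum}
\sum_P w(P)<\infty .
\end{equation}

By compactness there are $\delta,K>0$ with the following property. If
$z\in Q_i\cap Q_j$ has height $y$ in chart $i$, then the change of transverse
coordinate near $z$ is an increasing $C^2$ map $h$ defined on
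$[y-\delta,y+\delta]$, with $|(\log h')'|\leq K$. For $y'$ in this interval,
$y'\in Y_i$ if and only if $h(y')\in Y_j$. Thus, if $z$ lies in plaques $P$
and $P'$ of these two charts and $w(P)<\delta$, then $h$ maps the gap of $P$
onto the gap of $P'$. The mean value theorem gives
\[
\Bigl|\log h'(y)-\log\frac{w(P')}{w(P)}\Bigr|\leq Kw(P).
\]

A \emph{chain} is a sequence of plaques $\mathbf P=(P_0,\dots,P_n)$ with a
chosen point in each $P_{k-1}\cap P_k$. Let $\chi(\mathbf P)$ be the sum of
the $n$ corresponding terms $\log h'(y)$. This is the logarithmic derivative,
read in the charts, of the holonomy along a path running through the chain.
So it differs from $\chi$ of that path by a uniformly bounded amount. If the
chain is \emph{closed}, meaning that $P_n=P_0$, it equals $\chi$ of a loop
in $L$. When all $w(P_k)<\delta$, adding the inequalities above yields
\begin{equation}\label{eq:chain}
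\Bigl|\chi(\mathbf P)-\log\frac{w(P_n)}{w(P_0)}\Bigr|
\leq K\sum_{k=0}^{n-1}w(P_k).
\end{equation}

(1) Suppose that $\chi(\pi_1(L))=\chi_0\ZZ$ with $\chi_0>0$. By
\eqref{eq:sum}, there is a finite set $F$ of plaques such that $w(P)<\delta$
for $P\notin F$ and $K\sum_{P\notin F}w(P)<\chi_0$. The union of the plaques
in $F$ is compact in $L\cong S^1\times\RR$, so it misses some circle
$S^1\times\{r\}$. Following this circle, we get a closed chain with no plaque
in $F$ and with $\chi\neq0$. Take a shortest chain $\mathbf P$ with these
properties. Its plaques $P_0,\dots,P_{n-1}$ are distinct, since otherwise it
would split into two shorter closed chains whose values of $\chi$ add up to
$\chi(\mathbf P)$. Now \eqref{eq:chain} gives $0<|\chi(\mathbf P)|<\chi_0$,
which is impossible.

(2) For small $\tau>0$, each arc $\beta([k\tau,(k+1)\tau])$ lies in a plaque
$P_k$. No plaque occurs infinitely often, so $w(P_k)\to0$ by \eqref{eq:sum}.
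After discarding an initial part of $\beta$, we have $w(P_k)<\delta$ for all
$k$. Then \eqref{eq:chain} gives
\[
\chi(P_0,\dots,P_n)\leq\log\frac{\delta}{w(P_0)}+K\sum_{k=0}^{n-1}w(P_k)=o(n).
\qedhere
\]
\end{proof}

\subsection{Stable leaves of regular and non-degenerate \PA\ flows}
\label{sec:leaves}

Let $\Phi$ be as in Theorem \ref{thm:main}. Until the last paragraph of the
proof, we assume that $\cF^s$ and $\cF^u$ are transversely oriented. Reversing
time preserves all hypotheses and exchanges $s$ and $u$.

From now on $\chi$ refers to $\cF^s$, whose normal bundle we identify with
$E^u/T\Phi$. Since $\Phi$ preserves each leaf, the value of $\chi$ on the
orbit segment from $x$ to $\Phi^t(x)$ is $\ell^u(x,t)$. If $x$ lies on a
closed orbit $\gamma$ of least period $\tau(\gamma)$, put
$\ell^\sigma(\gamma)=\ell^\sigma(x,\tau(\gamma))$. Both numbers are nonzero,
and \eqref{eq:dom} applied to multiples of the period gives
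\begin{equation}\label{eq:period}
\ell^u(\gamma)-\ell^s(\gamma)\geq c\,\tau(\gamma).
\end{equation}
The orbit is a \emph{sink} if both numbers are negative, a \emph{source} if
both are positive, and a \emph{saddle} otherwise.

We use the following theorem; see also \cite[Section 2.2]{Ho}. It involves no
smoothness of the splitting.

\begin{thm}[Arroyo and Rodriguez Hertz {\cite[Theorem B]{AR}}]\label{thm:AR}
Let $\Lambda$ be a compact invariant subset of the non-wandering set of a
$C^2$ flow on a closed three-manifold. Suppose that $\Lambda$ has no fixed
point, that $N\Phi^t$ has a dominated splitting over $\Lambda$, and that all
closed orbits in $\Lambda$ are hyperbolic saddles. Then $\Lambda$ is the union
of a hyperbolic set of saddle type and finitely many normally hyperbolic
invariant tori, on each of which the flow is topologically equivalent to an
irrational linear flow.
\end{thm}

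Each sink or source is isolated in the non-wandering set. Removing all of them
therefore leaves a compact set to which the theorem applies. Let $H$ be the
resulting hyperbolic set and $\cT$ the union of the resulting tori. A
dominated splitting is unique, so $E^s/T\Phi$ is uniformly contracted and
$E^u/T\Phi$ uniformly expanded over $H$. For the same reason, each torus in
$\cT$ is either an attracting leaf of $\cF^u$, over which $E^s/T\Phi$ is
uniformly contracted, or a repelling leaf of $\cF^s$.

Let $R$ be the union of the sources and the repelling tori. If $x\notin R$,
then its $\omega$-limit set $\omega(x)$ misses $R$. It is thus a sink, an
attracting torus, or a subset of $H$. Uniform rates over $\omega(x)$ pass to
the forward orbit of $x$, so
\begin{equation}\label{eq:rates}
\limsup_{t\to\infty}\frac{\ell^s(x,t)}{t}<0\ \text{ if }x\notin R,
\qquad
\liminf_{t\to\infty}\frac{\ell^u(x,t)}{t}>0\ \text{ if }\omega(x)\subset H.
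\end{equation}

For a point $x$ of a leaf $L$ of $\cF^s$, let $\omega_L(x)$ be its
$\omega$-limit set in the topology of $L$. This set may be empty.

\begin{lmm}\label{lem:local}
Every $x\in L\setminus R$ has a neighborhood in $L$ on which $\omega$ and
$\omega_L$ are constant. If in addition $x\in\omega_L(x)$, then $x$ is
periodic.
\end{lmm}

\begin{proof}
This is the usual stable manifold argument. By \eqref{eq:rates}, there are
$a,\kappa>0$ with $\ell^s(x,n)\leq a-2\kappa n$ for all $n\geq0$. For
$z\in M$, let $I(z)$ be the arc of a fixed small length centered at $z$,
tangent to $E^s$ and orthogonal to the flow. Following the flow for a time
close to $1$ defines a map $f_z$ from the $r$-neighborhood of $z$ in $I(z)$
to $I(\Phi^1(z))$. By uniform continuity we can choose $r>0$, independent of
$z$, so that $\log|f_z'|\leq\ell^s(z,1)+\kappa$ on this neighborhood.

Let $J\subset I(x)$ be the arc of length $re^{-a}$ centered at $x$. By
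induction, its successive images $J_n\subset I(\Phi^n(x))$ are defined, and
\[
|J_n|\leq|J|\,e^{\ell^s(x,n)+\kappa n}\leq re^{-\kappa n}.
\]
So every forward orbit through $J$ is, after reparametrization, asymptotic in
$L$ to that of $x$. These orbits fill a neighborhood of $x$ in $L$, which
proves the first assertion.

Suppose that $\Phi^{t_k}(x)\to x$ in $L$ with $t_k\to\infty$, and let $n_k$
be the integer part of $t_k$. The arcs $\Phi^{t_k-n_k}(J_{n_k})$ shrink to
$x$ in $L$. For large $k$, we can slide such an arc into $J$ along short orbit
segments. This gives a continuous map $J\to J$ that moves every point forward
along its orbit for a positive time. A fixed point of this map lies on a
closed orbit $\gamma$, and $x\in\omega_L(x)=\gamma$.
\end{proof}

\begin{lmm}\label{lem:annulus}
Let $\gamma$ be a sink or a saddle, $L$ the leaf of $\cF^s$ containing it, and
$W(\gamma)=\{x\in L\mid\omega_L(x)=\gamma\}$. Then $W(\gamma)$ is an open
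annulus with core $\gamma$, and each point of its frontier in $L$ lies on a
source. If $W(\gamma)=L$, then $L$ is not semi-proper.
\end{lmm}

\begin{proof}
The orbit $\gamma$ is two-sided in $L$, and it attracts in $L$ because
$\ell^s(\gamma)<0$. Its basin $W(\gamma)$ is obtained from a trapping annulus
$A\subset L$ by attaching the backward orbits of $\partial A$, so it is an
open annulus. By Lemma \ref{lem:local}, its frontier lies in $R$. The
repelling tori are leaves without closed orbits, so $L$ meets none of them.
The last assertion follows from Proposition \ref{prop:gaps}(1), since
$\chi(\gamma)=\ell^u(\gamma)\neq0$.
\end{proof}

\begin{prp}\label{prop:sinks}
The flow $\Phi$ has no sinks and no sources.
\end{prp}

\begin{proof}
Suppose otherwise. For a sink or source $\gamma$, put
$m(\gamma)=\max\{|\ell^s(\gamma)|,|\ell^u(\gamma)|\}$. The two exponents have
the same sign, so $m(\gamma)\geq c\,\tau(\gamma)$ by \eqref{eq:period}. A
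non-degenerate flow has only finitely many closed orbits of period below any
given bound. Hence some sink or source $q$ minimizes $m$. Reversing time if
necessary, we may assume that $q$ is a sink. Let $L$ be the leaf of $\cF^s$
containing $q$, and put $W=W(q)$.

We claim that $W=L$. If not, then by Lemma \ref{lem:annulus} the frontier of
$W$ meets a source $p$. Take an annular neighborhood $A$ of $p$ in $L$ that
meets no other source. One component of $A\setminus p$ meets $W$. It contains
no frontier point of $W$, so it lies in $W$. Thus $W$ contains a simple closed
curve $\beta$ parallel to $p$, and $\chi(\beta)=\ell^u(p)\neq0$. An essential
simple closed curve in an annulus is homotopic to the core, up to orientation.
Therefore
\[
m(p)=\ell^u(p)=|\ell^u(q)|<|\ell^s(q)|=m(q),
\]
contrary to the choice of $q$. This proves the claim.

Take a small disc transverse to the flow at a point of $q$, mapped into itself
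by the return map. Let $I^s$ and $I^u$ be the arcs through that point which
$\cF^s$ and $\cF^u$ cut on the disc. All returns of a point of
$I^u\setminus q$ lie in $I^u\setminus q$, while all late returns of a point of
$W$ lie in $I^s$. So $I^u$ meets $L=W$ only on $q$, and $L$ is semi-proper.
This contradicts Lemma \ref{lem:annulus}.
\end{proof}

Consequently $R$ is a finite union of compact leaves of $\cF^s$. Every other
leaf $L$ is disjoint from $R$, so by Lemma \ref{lem:local} both $\omega$ and
$\omega_L$ are constant on $L$. For a torus $T$ in $\cT$, let $B(T)$ be its
basin, taken for the reversed flow if $T$ is repelling. This set is open.

\begin{prp}\label{prop:frontier}
If $T$ is an attracting torus, then the frontier of $B(T)$ is contained in
$R$.
\end{prp}

\begin{proof}
Since $\omega$ is constant on leaves, $B(T)$ is a union of leaves of $\cF^s$.
Suppose that it has a frontier point outside $R$. A foliation box around that
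point, disjoint from $R$, meets both $B(T)$ and its complement. So the box
contains a transverse arc which lies in $B(T)$ except for one endpoint $x$.
The leaf $L$ of $x$ is disjoint from $B(T)$, and is therefore semi-proper.

The basins of the attracting tori are open and disjoint, so $x$ lies in none
of them. As $x\notin R$, we have $\omega(x)\subset H$. By \eqref{eq:rates},
$\chi$ grows at least linearly along the forward orbit of $x$. Proposition
\ref{prop:gaps}(2) then shows that $\omega_L(x)$ contains a point $y$. Since
$y\in\omega_L(x)=\omega_L(y)$, Lemma \ref{lem:local} puts $y$ on a closed
orbit $\gamma$, which must be a saddle. Now $\omega_L$ equals $\gamma$ on all
of $L$. Thus $W(\gamma)=L$, contradicting Lemma \ref{lem:annulus}.
\end{proof}

\subsection{Flows with and without invariant tori}\label{sec:end}

Suppose first that $\cT$ is empty. Then $R$ is empty too, and by
\eqref{eq:rates} each $x\in M$ has a time $t_x>0$ with $\ell^s(x,t_x)<-1$.
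The same time works on a neighborhood of $x$, so finitely many times suffice
for all of $M$. Concatenating orbit segments shows that $E^s/T\Phi$ is
uniformly contracted. The reversed flow gives the uniform expansion of
$E^u/T\Phi$. Hence $\Phi$ is Anosov.

Suppose now that $\cT$ is not empty. Each torus $T$ in $\cT$ is two-sided and
normally attracting or repelling. It therefore has a closed neighborhood
$V_T\cong T\times[-1,1]$ in $B(T)$ whose boundary is crossed transversely and
exactly once by every orbit in $B(T)\setminus T$. We take these neighborhoods
to be disjoint.

Let $U$ be a component of $M\setminus\cT$. Its frontier meets some torus $T$,
and after reversing time if necessary we may assume that $T$ is attracting.
Then $U$ meets $B(T)$ and, by Proposition \ref{prop:frontier}, misses its
frontier. So $U\subset B(T)$. The backward orbit of a point of $U$ leaves
$V_T$ for good, so its limit set lies in the frontier of $B(T)$, and hence in
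$R$. Thus $U$ meets $B(T')$ for some repelling torus $T'$. Proposition
\ref{prop:frontier} for the reversed flow gives $U\subset B(T')$.

It follows that $U\cap\partial V_{T'}$ and $U\cap\partial V_T$ are both
crossed exactly once by each orbit in $U$. Since $U$ is connected, each of
them is a single torus, and the flow identifies the region between them with
$\TT^2\times[0,1]$. Adding the adjacent halves of $V_{T'}$ and $V_T$, we see
that $U$ is the interior of a copy of $\TT^2\times[0,1]$ bounded by $T'$ and
$T$. So $M$ consists of finitely many such pieces glued in a cycle, and is a
$\TT^2$-bundle over $S^1$. By Theorem \ref{thm:Noda}, $\Phi$ is represented as
a finite union of models. The models are exactly these pieces, because their
boundary tori are non-wandering and their interiors contain no invariant
torus.

It remains to remove the orientation assumption. Let $\widehat M\to M$ be the
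smallest connected cover on which both foliations are transversely orientable.
It is finite and regular, and only the trivial deck transformation preserves
both transverse orientations. The lifted flow is regular and non-degenerate.
If it is Anosov, so is $\Phi$. Otherwise it is a union of models as above,
and the deck group permutes their interiors $U$. A deck transformation
preserving $U$ preserves the attracting torus $T$ and the side of $T$ on which
$U$ lies. Hence it preserves the transverse orientation of $\cF^u$. Using
$T'$, we see that it also preserves that of $\cF^s$, so it is trivial. Thus
each $U$ projects injectively, and cutting $M$ along the images of the tori
leaves one model for each orbit of the deck group. This proves Theorem
\ref{thm:main}.\qed

\end{document}
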